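\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\C}{{\mathfrak C}}

\begin{document}

\title{A short proof that $G^{\infty}$ exists in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a theorem of Shelah (for abelian groups) and Gismatullin (in general), a group with NIP has a least subgroup of bounded index that is invariant over some small set. We give a short proof of this (Theorem \ref{thm:main}), using only a coheir sequence and compactness. The proof covers type-definable groups and sharpens the main estimate of the original argument.
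\end{abstract}

\footnotetext{2020 Mathematics Subject Classification: 03C45, 03C60}
\footnotetext{Key words and phrases: NIP, connected components, coheirs}

\section*{Introduction}

Let $G$ be a group that is type-definable without parameters in a monster model. For a small set $A$, the component $G^{\infty}_A$ (also written $G^{000}_A$) is the intersection of the $A$-invariant subgroups of bounded index. It may shrink when parameters are added. If it never does, one says that $G^{\infty}$ exists.

Shelah showed that under NIP the type-definable analogue $G^{00}$ exists \cite{sh1}, and that $G^{\infty}$ exists when $G$ is abelian \cite{sh2}. Gismatullin removed the commutativity hypothesis \cite[Theorem 5.3]{gis}. The two components can differ even under NIP \cite{cp}. Our aim is a simpler proof of Gismatullin's theorem.

Write $X_A$ for the set of elements $a^{-1}b$ with $a,b\in G$ of the same type over $A$. The proof in \cite{gis} has two stages. The first finds, for each $m$, a small family of sets $A_i$ such that $\bigcap_i X_{A_i}^m\subseteq X_A^{m+4}$ for all $A$ below a given size. It uses a transfinite construction, the Erd\H{o}s--Rado theorem, and a computation with powers and conjugates of definable approximations of the sets $X_A$. The second stage assembles $G^{\infty}$ from two interlaced chains of such intersections, with the help of Lascar strong types. The later treatments known to us also work with powers of such sets. They include the account in \cite[Chapter 8]{simon}, a version relative to a predicate \cite[Theorem 4.18]{cps}, and a generalisation to $n$-dependent theories \cite{ch}.

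We use NIP to prove a statement that involves neither subgroups nor the sets $X_A$: if $(g_i,A_i)_{i<\omega}$ is indiscernible, with $g_i\in G$, then
\[ u g_0 v \equiv_{A_1} u g_1 v \quad\text{for some } u,v\in G. \]
Applied to a coheir sequence, this gives $X_M\subseteq X_A^3$ for every small model $M$ and every small set $A$, and the theorem follows at once. The transfinite construction, the Erd\H{o}s--Rado theorem, the computation with powers and conjugates, the two chains and Lascar strong types are all avoided.

Several ingredients are borrowed. Obtaining the independence property from products of group elements goes back to Baldwin and Saxl \cite{bs}. The sets $X_A$, the naming of coset representatives, and the grouping of an indiscernible sequence into consecutive pairs come from \cite{sh2}. The introduction of that paper also uses two-sided translates, in a claim about semigroups. Our words $w_I$ are variants of the products of even and of odd terms in \cite{gis}, and identity $(4)$ below is a relative of \cite[Remark 1.1(1)]{gis}. Indiscernible sequences of elements $a^{-1}b$ appear, for another purpose, in \cite[Section 3.2]{sto}. What we believe to be new is the displayed statement and its combination with a coheir sequence.

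Section 1 fixes the setting and recalls coheir sequences. Section 2 defines the components and records two elementary facts about them. Section 3 contains the proof of the theorem, followed by the sharper estimate.

\section{Notation and background}

Let $T$ be a complete theory in a language $L$, and let $|L|$ be the number of $L$-formulas. We work in a $\overline{\kappa}$-saturated and $\overline{\kappa}$-strongly homogeneous model $\C\models T$, where $\overline{\kappa}>2^{|L|}$. Both \emph{small} and \emph{bounded} mean of size less than $\overline{\kappa}$, and a \emph{small model} is a small elementary submodel of $\C$. When convenient, we identify a small set with a tuple enumerating it. We write $a\equiv_A b$ for $\tp(a/A)=\tp(b/A)$. For small $A$ this means that $b=\sigma(a)$ for some $\sigma\in\aut(\C/A)$. A set is \emph{$A$-invariant} if it is preserved by $\aut(\C/A)$.

Throughout, $G$ is a group whose universe is type-definable over $\emptyset$ and whose operations are restrictions of $\emptyset$-definable functions. The setting of \cite{gis} is the case $G=\C$. For $Y\subseteq G$, the set of products of $m$ elements of $Y$ is denoted by $Y^m$.

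We quote two textbook facts, valid in every theory (see \cite[Section 2.2]{simon}). Let $M$ be a small model.
\begin{itemize}
\item Every type over $M$ extends to a type $q(x)$ over $\C$ that is $M$-invariant, meaning that $\varphi(x,e)\in q\Leftrightarrow\varphi(x,e')\in q$ whenever $\varphi\in L(M)$ and $e\equiv_M e'$. Any coheir will do.
\item If $q$ is $M$-invariant and $d_i$ realises $q|Md_0\ldots d_{i-1}$ for each $i<\omega$, then $(d_i)_{i<\omega}$ is $M$-indiscernible.
\end{itemize}

\begin{lemma}\label{lem:coheir}
Let $M$ be a small model and $d$ a small tuple. There is an $M$-indiscernible sequence $(d_i)_{i<\omega}$ with $d_1=d$ such that any two subtuples of $d_0$ with the same type over $M$ have the same type over $d$.
\end{lemma}
\begin{proof}
Extend $\tp(d/M)$ to an $M$-invariant type $q$ and choose $(d_i)_{i<\omega}$ as above. After applying an automorphism over $M$, we have $d_1=d$. If $e\equiv_M e'$ are subtuples of $d_0$, then $\varphi(d,e)\leftrightarrow\varphi(d,e')$ holds for every $\varphi\in L$, since $d$ realises $q|Md_0$.
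\end{proof}

\section{Connected components over a set}

Here $T$ is still arbitrary.

\begin{definition}
Let $A$ be a small set.
\begin{enumerate}
\item[(1)] $G^{\infty}_A$ is the intersection of all $A$-invariant subgroups of $G$ of bounded index.
\item[(2)] $X_A=\{a^{-1}b : a,b\in G,\ a\equiv_A b\}$.
\end{enumerate}
We say that $G^{\infty}$ \emph{exists} if $G^{\infty}_A$ is the same group for all small $A$, and then $G^{\infty}$ denotes this group.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] For small $A$, the set $X_A$ and the group $\langle X_A\rangle$ are $A$-invariant, and $[G:\langle X_A\rangle]\leq 2^{|L|+|A|}$.
\item[(2)] If $H\leq G$ has bounded index and is invariant over a small set $B$, then $X_A\subseteq H$ for some small $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ Invariance is clear. Elements of $G$ with the same type over $A$ lie in the same left coset of $\langle X_A\rangle$, so the index is at most the number of such types.

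$(2)$ Let $A$ consist of $B$ and one representative of each left coset of $H$. Every $\sigma\in\aut(\C/A)$ maps each of these cosets to itself. Hence $a^{-1}\sigma(a)\in H$ for all $a\in G$.
\end{proof}

\section{The component $G^{\infty}$ under NIP}

\begin{definition}
A formula $\psi(z;x)$ has the \emph{independence property} if for every $n$ there are tuples $e_j$, for $j<n$, and $w_I$, for $I\subseteq\{0,\ldots,n-1\}$, such that $\psi(e_j;w_I)$ holds exactly when $j\in I$. The theory $T$ has \emph{NIP} if no formula has this property.
\end{definition}

By compactness, this agrees with the definition that uses an infinite sequence $(e_j)_{j<\omega}$.

\begin{theorem}[Shelah \cite{sh2}, Gismatullin \cite{gis}]\label{thm:main}
Suppose that $T$ has NIP. Then $G^{\infty}$ exists, and its index in $G$ is at most $2^{|L|}$.
\end{theorem}
\begin{proof}
NIP enters only through the following statement.

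\begin{claim}
Let $(g_i,A_i)_{i<\omega}$ be an indiscernible sequence, where $g_i\in G$ and the $A_i$ are small tuples. Then $ug_0v\equiv_{A_1}ug_1v$ for some $u,v\in G$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not. The required condition on $(u,v)$ is a partial type over a small set, so by compactness there is a finite conjunction
\[ \theta(x,x',y)=\bigwedge_{l<r}\big(\varphi_l(x,y)\leftrightarrow\varphi_l(x',y)\big),\qquad \varphi_l\in L, \]
such that $\theta(ug_0v,ug_1v,A_1)$ fails for all $u,v\in G$. For each $j$, some automorphism takes $(g_0,g_1,A_1)$ to $(g_{2j},g_{2j+1},A_{2j+1})$. Therefore
\[ \neg\theta(ug_{2j}v,\ ug_{2j+1}v,\ A_{2j+1})\quad\text{for all } j<\omega \text{ and } u,v\in G. \tag{1} \]

Fix $n$. For $I\subseteq\{0,\ldots,n-1\}$ put
\[ w_I=h_0h_1\cdots h_{n-1},\qquad\text{where } h_k=\begin{cases} g_{2k+1} & \text{if } k\in I,\\ g_{2k} & \text{if } k\notin I.\end{cases} \]
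Let $j<n$. Replacing $h_k$ by $g_{2k}$ for all $k\neq j$ does not change the order type of the indices occurring in $(h_0,\ldots,h_{n-1},A_{2j+1})$. So by indiscernibility
\[ w_I\equiv_{A_{2j+1}} w_{I\cap\{j\}}. \tag{2} \]

If $j\notin I$, then $(2)$ gives $\theta(w_\emptyset,w_I,A_{2j+1})$. If $j\in I$, then by $(2)$ this formula has the same truth value as $\theta(w_\emptyset,w_{\{j\}},A_{2j+1})$. The latter is false by $(1)$, because $w_\emptyset=ug_{2j}v$ and $w_{\{j\}}=ug_{2j+1}v$ with the same $u,v\in G$. Thus
\[ \neg\theta(w_\emptyset,w_I,A_{2j+1})\iff j\in I. \]
Since $n$ was arbitrary, $\psi(x,y;x')=\neg\theta(x,x',y)$ has the independence property, with $e_j=(w_\emptyset,A_{2j+1})$. This contradicts NIP.
\end{proof}

We deduce that for every small model $M$ and every small set $A$,
\[ X_M\subseteq X_A^3. \tag{3} \]
Let $a,b\in G$ with $a\equiv_M b$. Lemma \ref{lem:coheir}, applied to $d=(a,b,A)$, gives an $M$-indiscernible sequence $(a_i,b_i,A_i)_{i<\omega}$ with $(a_1,b_1,A_1)=(a,b,A)$. As $a_0\equiv_M b_0$, it also gives $a_0\equiv_A b_0$. Put $g_i=a_i^{-1}b_i$, so that $g_0\in X_A$. By the Claim there are $u,v\in G$ and $\sigma\in\aut(\C/A)$ with $ug_1v=\sigma(ug_0v)$, that is,
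\[ g_1=\big(u^{-1}\sigma(u)\big)\cdot\sigma(g_0)\cdot\big(\sigma(v)v^{-1}\big). \tag{4} \]
All three factors lie in $X_A$; for the last one, note that $\sigma(v)^{-1}\equiv_A v^{-1}$. Since $g_1=a^{-1}b$, this proves $(3)$.

Now fix a model $M$ of size at most $|L|$, and let $K=\langle X_M\rangle$. Let $\mathcal H$ be the family of subgroups of $G$ of bounded index that are invariant over some small set. By Lemma \ref{lem:basic}$(1)$, $K$ has index at most $2^{|L|}$ and belongs to $\mathcal H$. By Lemma \ref{lem:basic}$(2)$ and $(3)$, every member of $\mathcal H$ contains $K$. So $K$ is the least member of $\mathcal H$. As $\aut(\C)$ permutes $\mathcal H$, the group $K$ is $\emptyset$-invariant. Hence $G^{\infty}_A=K$ for every small $A$.
\end{proof}

The same argument improves the inclusion $\bigcap_i X_{A_i}^m\subseteq X_A^{m+4}$ of \cite{gis}. Any single model can take the place of the family $(A_i)$, the size of $A$ plays no role, and the exponent drops by two.

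\begin{proposition}
Suppose that $T$ has NIP. For every small model $M$, every small set $A$ and every $m\geq 1$,
\[ X_M^m\subseteq X_A^{m+2}. \]
If $G$ is abelian, then $X_M^m\subseteq X_A^{m+1}$.
\end{proposition}
\begin{proof}
Let $g=a_1^{-1}b_1\cdots a_m^{-1}b_m$, where $a_k,b_k\in G$ and $a_k\equiv_M b_k$ for each $k$. Apply Lemma \ref{lem:coheir} to $d=(a_1,b_1,\ldots,a_m,b_m,A)$, and let $g_i$ and $A_i$ be obtained from $d_i$ as $g$ and $A$ are obtained from $d$. Then $g_1=g$, $A_1=A$ and $g_0\in X_A^m$. The Claim again yields $(4)$, now with middle factor in $X_A^m$. In the abelian case the two outer factors combine to $(uv)^{-1}\sigma(uv)\in X_A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bs} J. T. Baldwin, J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A 21 (1976), 267--276.

\bibitem{ch} A. Chernikov, N. Hempel, \emph{On $n$-dependent groups and fields III. Multilinear forms and invariant connected components}, arXiv:2412.19921.

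\bibitem{cps} A. Chernikov, A. Pillay, P. Simon, \emph{External definability and groups in NIP theories}, J. London Math. Soc. (2) 90 (2014), 213--240; arXiv:1307.4794.

\bibitem{cp} A. Conversano, A. Pillay, \emph{Connected components of definable groups and $o$-minimality I}, Adv. Math. 231 (2012), 605--623.

\bibitem{gis} J. Gismatullin, \emph{Model theoretic connected components of groups}, Israel J. Math. 184 (2011), 251--274; arXiv:0707.0137.

\bibitem{sh1} S. Shelah, \emph{Minimal bounded index subgroup for dependent theories}, Proc. Amer. Math. Soc. 136 (2008), 1087--1091.

\bibitem{sh2} S. Shelah, \emph{Definable groups for dependent and $2$-dependent theories}, Sarajevo J. Math. 13 (2017), 3--25; arXiv:math/0703045.

\bibitem{simon} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{sto} A. Stonestrom, \emph{On $f$-generic types in NIP groups}, arXiv:2303.13470.

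\end{thebibliography}

\end{document}
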